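\documentclass[11pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=black,urlcolor=black,citecolor=black]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\spin}{\mathrm{Spin}}
\newcommand{\trace}{\mathrm{tr}}
\newcommand{\ricci}{\mathrm{Ric}}
\newcommand{\Rm}{\mathrm{Rm}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\R}{\mathbb{R}}

\begin{document}
\title{A Short Construction of Chi's Ricci-flat Metrics with Wallach Spaces as Principal Orbits}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Chi's theorem that three vector bundles, over $\mathbb{CP}^2$, $\mathbb{HP}^2$ and $\mathbb{OP}^2$, carry continuous 1-parameter families of complete, asymptotically conical Ricci-flat metrics of cohomogeneity one. In a conformal coordinate on the fibres, two linear inequalities modelled on the Bryant--Salamon metric force one solution to converge to the cone. The cone is a sink, so all nearby solutions converge to it as well. The argument treats the three bundles at once. We also determine the holonomy of the metrics.
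\end{abstract}

\tableofcontents

\section{Introduction}
\subsection{Background and Main Result}
The equation $\ricci(g)=0$ becomes a system of ODEs when $g$ is invariant under a compact group $G$ whose principal orbits $G/K$ are hypersurfaces. Complete solutions of this kind include the $G_2$ metrics of \cite{BS,GPP}. When the isotropy representation of $G/K$ has two summands, many more were found in \cite{Bohm} and studied again in \cite{Wink}. Chi \cite{Chi} treated the \emph{Wallach spaces}, which have three summands. The relevant triples $(G,H,K)$ are
\begin{equation}\label{cases}
\begin{aligned}
&\text{I.}&&(SU(3),\,S(U(2)U(1)),\,T^2),&&d=2,\\
&\text{II.}&&(Sp(3),\,Sp(2)Sp(1),\,Sp(1)^3),&&d=4,\\
&\text{III.}&&(F_4,\,\spin(9),\,\spin(8)),&&d=8.
\end{aligned}
\end{equation}
In each case $H$ acts orthogonally on $\R^{d+1}$ with unit sphere $H/K$. We work on the vector bundle
$$M=G\times_H\R^{d+1}.$$
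Its zero section $G/H$ is $\mathbb{CP}^2$, $\mathbb{HP}^2$ or $\mathbb{OP}^2$, and its principal orbits $G/K$ have dimension $n=3d$.

We recall the standard description of these orbits; see \cite{Nik}. Let $Q$ be the normal metric on $G/K$ for which $H/K$ has curvature $1$. The isotropy representation is a sum $\mathfrak p_1\oplus\mathfrak p_2\oplus\mathfrak p_3$ of inequivalent irreducible modules of dimension $d$. Here $\mathfrak p_1$ is tangent to $H/K$, and $\mathfrak q=\mathfrak p_2\oplus\mathfrak p_3$ is the isotropy representation of $G/H$. Writing $Q_j=Q|_{\mathfrak p_j}$, the invariant metrics are $\sum_jf_j^2Q_j$. The Ricci eigenvalue of such a metric on $\mathfrak p_j$ is
\begin{equation}\label{ricci}
r_j=\frac{a}{f_j^2}+b\,\frac{f_j^4-f_k^4-f_l^4}{f_1^2f_2^2f_3^2},\qquad \{j,k,l\}=\{1,2,3\},
\end{equation}
where $(a,b)=(\frac32,\frac14),(4,\frac12),(9,1)$ in the three cases. Thus
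\begin{equation}\label{constants}
8b=d,\qquad a-2b=d-1,\qquad a-4b>0.
\end{equation}
The purpose of this article is to give a short proof of the two main theorems of \cite{Chi}.

\begin{theorem}[Chi]\label{main1}
Each $M$ carries a continuous 1-parameter family of smooth, complete, $G$-invariant Ricci-flat metrics, no two of which are homothetic.
\end{theorem}

\begin{definition}
A Riemannian manifold is \emph{asymptotically conical (AC)}, with limit the cone over $(N,g_N)$, if the complement of a compact set can be identified with $(1,\infty)\times N$ in such a way that $|g-g_C|_{g_C}\to0$ as $t\to\infty$, where $g_C=\dd t^2+t^2g_N$.
\end{definition}

\begin{theorem}[Chi]\label{main2}
The metrics of Theorem \ref{main1} are AC, with limit the cone over the normal Einstein metric $\frac{a-b}{n-1}Q$ on $G/K$.
\end{theorem}

\begin{remark}
We construct metrics $g_h$ for $|h|<\epsilon$, where $\pm h$ are the principal curvatures of the zero section. Those with $0\le h<\epsilon$ form the family in Theorem \ref{main1}. In Case I, $g_0$ is the $G_2$ metric of \cite{BS,GPP}. All the others have generic holonomy. This is stated in \cite{Chi}, and Proposition \ref{holonomy} gives a proof.
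\end{remark}

To our knowledge, Chi's is the only earlier proof of these theorems. It builds a compact invariant set in a four-dimensional constraint manifold, with a separate argument for Case I. The solutions with $h\neq0$ start outside this set, and they are steered into it through an ``entrance zone'' depending on three auxiliary parameters. Further estimates then identify their limit, and the last step is the observation that this limit is a sink \cite[Section 4]{Chi}.

We begin with that observation instead. The basin of a sink is open, so only the solution with $h=0$ has to be followed to infinity. For that solution we use a coordinate in which the friction coefficient of the system obeys a Riccati equation. Two linear inequalities then give convergence in all three cases, and the constraint never enters the estimates. Completeness and the AC property both follow from convergence. Unlike Chi's estimates, this argument yields no numerical value for $\epsilon$; the theorems do not involve one.

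Several ingredients are borrowed. The use of a stable cone solution as an attractor goes back to B\"ohm \cite{Bohm}. The metrics $g_0$ are of two summands type and were known before \cite{Chi}; see \cite{BS,GPP,Bohm,Wink}. We do not assume their existence. Wink \cite{Wink} observed that the Bryant--Salamon metrics are straight lines in a suitable phase space. The first of our two inequalities, $U\geq0$, is one that Chi uses for Case I in \cite[Section 3.1]{Chi}, and a related barrier appears in \cite[Proposition 3.3]{Chi26}. Our contribution is to pair it with a second inequality so that the single system \eqref{UV} covers all cases, and to obtain the whole family from this one solution.

\subsection{Organization}
Section \ref{local} rewrites the Ricci-flat equation as the system \eqref{system} and solves it near the zero section. Section \ref{complete} contains the global argument. Section \ref{limit} reads off the asymptotics and finishes the proofs of both theorems. Section \ref{hol}, which they do not depend on, deals with holonomy.

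\section{Local Solution Near Singular Orbit}\label{local}
\subsection{Ricci-flat Equation and Coordinate Change}
Away from the zero section, consider
$$g=\dd t^2+f_1^2Q_1+f_2^2Q_2+f_3^2Q_3,\qquad f_j=e^{u_j(t)}.$$
A dot denotes $\dd/\dd t$. The orbits have mean curvature $\trace(L)=d(\dot u_1+\dot u_2+\dot u_3)$. By the Gauss and Riccati equations (see \cite{EW}), the Ricci eigenvalue of $g$ on $\mathfrak p_j$ is $r_j-\ddot u_j-\trace(L)\dot u_j$. The mixed components of $\ricci(g)$ vanish, because $G/K$ has no nonzero invariant 1-form. We first solve the tangential equations
\begin{equation}\label{tangential}
\ddot u_j+\trace(L)\dot u_j=r_j,\qquad j=1,2,3.
\end{equation}
The remaining equation $\ricci(\partial_t,\partial_t)=0$ will follow in Proposition \ref{localmetric}.

Define $s$ by $\dd t=f_1\,\dd s$, and let a prime denote $\dd/\dd s$. Put
$$x=u_1-\frac{u_2+u_3}{2},\qquad y=u_3-u_2,\qquad z=e^{2x},\qquad D=(d-1)u_1'+d(u_2'+u_3').$$
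Then \eqref{tangential} reads $u_j''+Du_j'=f_1^2r_j$, and \eqref{ricci} gives
\begin{align*}
f_1^2r_1&=a+bz^2-2b\cosh2y,\\
f_1^2r_2&=aze^{y}-bz^2-2b\sinh2y,\\
f_1^2r_3&=aze^{-y}-bz^2+2b\sinh2y.
\end{align*}
Three independent linear combinations of these equations are
\begin{equation}\label{system}
\begin{aligned}
x''+Dx'&=a-2b\cosh2y-az\cosh y+2bz^2,\\
y''+Dy'&=4b\sinh2y-2az\sinh y,\\
D'+D^2&=(d-1)(a-2b\cosh2y)+2adz\cosh y-(d+1)bz^2.
\end{aligned}
\end{equation}
We regard \eqref{system} as an analytic vector field on $\R^5$, with coordinates $(x,x',y,y',D)$. Conversely, each of its integral curves gives a solution of \eqref{tangential} through
\begin{equation}\label{recover}
u_1'=\frac{D+2dx'}{n-1},\qquad u_2=u_1-x-\frac y2,\qquad u_3=u_1-x+\frac y2.
\end{equation}
We identify $\rho=e^s$ with the norm on the fibres of $M$. The metric then takes the form
\begin{equation}\label{metric}
g=\frac{f_1^2}{\rho^2}\left(\dd\rho^2+\rho^2Q_1\right)+\frac{f_1^2}{z}\left(e^{-y}Q_2+e^yQ_3\right).
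\end{equation}

\subsection{Local Existence}
The next lemma is the classical Briot--Bouquet argument for a regular singular point.

\begin{lemma}\label{existence}
There are $\rho_0>0$ and, for each $h\in(-1,1)$, a solution of \eqref{system} on $\{e^s<\rho_0\}$ of the form
\begin{equation}\label{ansatz}
\begin{gathered}
x=s+\rho Y_1,\qquad x'=1+\rho Y_2,\qquad y=2h\rho+\rho^2Y_3,\\
y'=y+\rho^2Y_4,\qquad D=d-1+\rho Y_5.
\end{gathered}
\end{equation}
Here $Y(\rho,h)$ is real analytic on $(-\rho_0,\rho_0)\times(-1,1)$ and odd in $\rho$. If $h=0$, then $y\equiv0$.
\end{lemma}
\begin{proof}
In this proof $O(\rho^m)$ stands for $\rho^m$ times an entire function of $(\rho,h,Y)$. We have $z=\rho^2e^{2\rho Y_1}$. So the right sides of \eqref{system} are $d-1+O(\rho^2)$, $8by+O(\rho^3)$ and $(d-1)^2+O(\rho^2)$. Since $8b=d$, the system becomes
\begin{gather*}
Y_1'+Y_1-Y_2=0,\qquad Y_2'+dY_2+Y_5=O(\rho),\qquad Y_3'+Y_3-Y_4=0,\\
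Y_4'+(d+2)Y_4+2hY_5=O(\rho),\qquad Y_5'+(2d-1)Y_5=O(\rho).
\end{gather*}
This has the form $\rho\,\partial_\rho Y+A_hY=\rho F(\rho,h,Y)$, with $F$ entire and $A_h$ upper triangular with diagonal $(1,d,1,d+2,2d-1)$. It is solved by any fixed point of
$$(TY)(\rho,h)=\rho\int_0^1\tau^{A_h}F\bigl(\tau\rho,h,Y(\tau\rho,h)\bigr)\,\dd\tau .$$
The matrices $\tau^{A_h}$ are uniformly bounded for $0<\tau\le1$ and complex $|h|\le1$. Hence, for small $\rho_0$, the map $T$ is a contraction of the closed unit ball in the space of bounded holomorphic maps $\{|\rho|<\rho_0,\ |h|<1\}\to\mathbb C^5$. Its fixed point $\lim_m T^m0$ is real for real arguments.

The substitution $(\rho,Y)\mapsto(-\rho,-Y)$ fixes $z,x',D$ and changes the signs of $y,y'$. It follows that $F(-\rho,h,-Y)=F(\rho,h,Y)$, so every iterate $T^m0$ is odd in $\rho$. At $h=0$, every iterate has $Y_3=Y_4=0$.
\end{proof}

Let $\gamma_h\colon(-\infty,s_h)\to\R^5$ be the maximal integral curve extending this solution. Let $g_h$ be the corresponding metric \eqref{metric}, with the constant of integration in \eqref{recover} chosen so that
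\begin{equation}\label{f1}
f_1=\rho\exp\left(\frac1{n-1}\int_0^\rho(Y_5+2dY_2)\,\dd\rho\right)\qquad\text{for }\rho<\rho_0.
\end{equation}

\subsection{Smooth Extension}
We check smoothness by the method of \cite{EW}, using the same map $\Phi$ as \cite[Section 2.2]{Chi}. The use of the Bianchi identity below is due to Back; see \cite{EW}.

\begin{proposition}\label{localmetric}
The metric $g_h$ extends to a smooth Ricci-flat metric on $\{\rho<e^{s_h}\}\subset M$, depending smoothly on $h$. If $t$ is the distance from the zero section, then
\begin{equation}\label{initial}
\lim_{t\to0}(f_1,f_2,f_3,\dot f_1,\dot f_2,\dot f_3)=(0,1,1,1,-h,h).
\end{equation}
\end{proposition}
\begin{proof}
Smooth invariant symmetric 2-tensors on $M$ correspond to smooth $H$-equivariant maps $\R^{d+1}\to S^2(\R^{d+1}\oplus\mathfrak q)^*$. Constant maps give the tensors $\dd\rho^2+\rho^2Q_1$ and $Q_2+Q_3$.

Next, $\mathfrak q\cong\mathbb F^2$ with $\mathbb F=\mathbb C,\mathbb H,\mathbb O$. The $H$-module $\R^{d+1}$ is the space of trace-free Hermitian $2\times2$ matrices over $\mathbb F$, regarded as symmetric operators on $\mathbb F^2$ on which $H$ acts by conjugation. (This is Clifford multiplication; see \cite[Chapter 14]{Harvey} for $\mathbb O$.) So there is an injective equivariant linear map $\Phi$ from $\R^{d+1}$ to the trace-free part of $S^2\mathfrak q^*$. By Schur's lemma, its value at a unit vector fixed by $K$ is a nonzero multiple of $Q_3-Q_2$. Hence $\rho(Q_3-Q_2)$ is also a smooth tensor on $M$.

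In terms of these three tensors,
$$g_h=\frac{f_1^2}{\rho^2}\left(\dd\rho^2+\rho^2Q_1\right)+\frac{f_1^2\cosh y}{z}\,(Q_2+Q_3)+\frac{f_1^2\sinh y}{z\rho}\,\rho(Q_3-Q_2).$$
By Lemma \ref{existence} and \eqref{f1}, the three coefficients are analytic in $(\rho,h)$ near $\rho=0$ and even in $\rho$. They are therefore analytic in $(\rho^2,h)$, and their values at $\rho=0$ are $1$, $1$ and $2h$. This proves smoothness and \eqref{initial}.

By \eqref{tangential}, $\ricci(g_h)=\lambda\,\dd t^2$, where $\lambda$ is the scalar curvature. The contracted Bianchi identity gives $\dot\lambda+\trace(L)\lambda=\frac12\dot\lambda$, so $\lambda(f_1f_2f_3)^{2d}$ is constant. As $t\to0$, the function $\lambda$ stays bounded and $f_1f_2f_3\to0$. Hence $\lambda\equiv0$.
\end{proof}

\section{Completeness}\label{complete}
The system \eqref{system} has the critical point
$$p_*=(0,0,0,0,D_*),\qquad D_*=\sqrt{(n-1)(a-b)}.$$
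We show that $\gamma_0$ converges to $p_*$, and then that $p_*$ is a sink.

\subsection{Two Linear Barriers}
Along $\gamma_0$ we have $y\equiv0$. With $X=x'$, the system reduces to
\begin{equation}\label{reduced}
z'=2zX,\qquad X'=-DX+(1-z)(d-1-2bz),\qquad D'=P(z)-D^2,
\end{equation}
where $P(z)=(d-1)^2+2adz-(d+1)bz^2$. By \eqref{constants}, both $d-1-2bz$ and $P(z)$ are positive on $[0,1]$, and $P(1)=D_*^2$. By \eqref{ansatz}, $(z,X,D)\to(0,1,d-1)$ as $s\to-\infty$.

Let $J=(-\infty,s_*)$ be the largest interval of this form on which $\gamma_0$ exists and $z<1$. Define
$$U=1-z-X,\qquad V=D-(d-1)-\tfrac32z.$$
In Case I the line $U=V=0$ is the Bryant--Salamon solution (see Section \ref{hol}), which is the reason for this choice.

\begin{lemma}\label{barrier}
Along $\gamma_0$, we have $U\ge0$ and $V\ge0$ on $J$.
\end{lemma}
\begin{proof}
From \eqref{reduced},
$$U'=(D-2z)X-(1-z)(d-1-2bz),\qquad V'=P(z)-D^2-3zX.$$
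Substitute $X=1-z-U$, $a=\frac{5d}4-1$ and $b=\frac d8$. This gives
\begin{equation}\label{UV}
\begin{aligned}
U'&=-(D-2z)\,U+(1-z)\,V+\tfrac{d-2}{4}\,z(1-z),\\
V'&=3z\,U-\left(D+d-1+\tfrac32z\right)V+\tfrac{d-2}{8}\,z\bigl(20d-(d+3)z\bigr).
\end{aligned}
\end{equation}
On $J$, the off-diagonal coefficients $1-z$ and $3z$ are positive and the two inhomogeneous terms are non-negative. Let $U_-=\max(-U,0)$ and $V_-=\max(-V,0)$. The locally Lipschitz function $W=U_-+V_-$ then satisfies
$$W'\le(5z-D)\,U_-+\left(2-d-\tfrac52z-D\right)V_-\le(5z-D)\,W$$
almost everywhere on $J$. As $s\to-\infty$, we have $W\to0$ and $5z-D\to1-d<0$. So near $-\infty$ the function $W\geq 0$ is non-increasing with initial limit $0$, and therefore vanishes. By Gronwall's inequality it vanishes on all of $J$.
\end{proof}

\begin{lemma}\label{gamma0}
The curve $\gamma_0$ is defined on $\R$ and converges to $p_*$ as $s\to\infty$.
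\end{lemma}
\begin{proof}
The function $X$ is positive near $-\infty$, and $X'>0$ at any zero of $X$ in $J$. Together with Lemma \ref{barrier}, this gives
$$0<X\le1-z,\qquad D\ge d-1\qquad\text{on }J.$$
The last equation of \eqref{reduced} bounds $D$ from above, and $x$ is increasing and negative. So $\gamma_0(s)$ stays in a compact set as $s\to s_*$. Moreover $(1-z)'=-2zX\ge-2(1-z)$, so $z$ cannot reach $1$ in finite time. Hence $s_*=\infty$.

Now $z$ increases to a limit $z_\infty\in(0,1]$. Regarded as scalar equations, the third and then the second equation of \eqref{reduced} give
$$D\to\sqrt{P(z_\infty)},\qquad X\to\frac{(1-z_\infty)(d-1-2bz_\infty)}{\sqrt{P(z_\infty)}}.$$
Since $x$ converges, the limit of $X=x'$ must be $0$. Thus $z_\infty=1$ and $D\to D_*$.
\end{proof}

\subsection{The Basin of the Cone}
\begin{lemma}\label{open}
Let $I$ be the set of $h\in(-1,1)$ such that $\gamma_h$ is defined on $\R$ and converges to $p_*$. Then $I$ is open and contains $0$.
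\end{lemma}
\begin{proof}
With $\delta=D-D_*$, the linearization of \eqref{system} at $p_*$ is
$$x''+D_*x'+2(a-4b)x=0,\qquad y''+D_*y'+2(a-4b)y=0,\qquad \delta'+2D_*\delta=2\tfrac{\dd P}{\dd z}(1)\,x.$$
Since $D_*>0$ and $a-4b>0$, all five eigenvalues have negative real part. So $p_*$ is asymptotically stable, and its basin of attraction $\mathcal B\subset\R^5$ is open. Fix $s_0<\log\rho_0$. The map $h\mapsto\gamma_h(s_0)$ is continuous by Lemma \ref{existence}, and $I$ is the preimage of $\mathcal B$ under it. Finally, $0\in I$ by Lemma \ref{gamma0}.
\end{proof}

For $h\in I$, the metric $g_h$ is defined on all of $M$. By \eqref{recover}, as $s\to\infty$,
\begin{equation}\label{limits}
\frac{f_j}{f_1}\to1,\qquad u_j'\to c:=\frac{D_*}{n-1}=\sqrt{\frac{a-b}{n-1}},\qquad j=1,2,3.
\end{equation}
In particular $f_1\to\infty$, and so $t=\int_{-\infty}^sf_1\,\dd s\to\infty$. The distance from the zero section is thus a proper function on $M$. Hence \emph{$g_h$ is complete for every $h\in I$}.

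\section{Asymptotic Limit}\label{limit}
\begin{lemma}\label{AC}
For $h\in I$, the metric $g_h$ is AC with limit $\dd t^2+c^2t^2Q$. The norm $|\Rm|$ of its curvature tends to $0$ at infinity, but does not vanish identically.
\end{lemma}
\begin{proof}
By \eqref{limits}, $\dot f_j=(f_j/f_1)u_j'\to c$. Hence $f_j/t\to c$, which is the first claim.

The scale-invariant quantity $f_1^2|\Rm|$ is a continuous function of $x$, $y$ and the $u_j',u_j''$. By \eqref{system} and \eqref{recover}, it is then a continuous function of $\gamma_h(s)$. So it stays bounded as $s\to\infty$, and $|\Rm|\to0$. Finally, $M$ is simply connected and not contractible, so it has no complete flat metric.
\end{proof}

The decay of curvature lets us distinguish the metrics, even under maps that are not equivariant.

\begin{lemma}\label{homothety}
If $h,\tilde h\in I$ and $g_h$ is homothetic to $g_{\tilde h}$, then $|h|=|\tilde h|$.
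\end{lemma}
\begin{proof}
For either metric, $|\Rm|^2$ is an analytic function of $s\in\R$. By Lemma \ref{AC} it is not constant, so it is constant on no interval. The connected components of its level sets in $M$ are therefore the $G$-orbits. It follows that a homothety maps orbits to orbits. In particular it preserves the zero section, which is the only orbit of dimension $2d$.

By \eqref{initial}, both metrics induce $Q|_{\mathfrak q}$ on the zero section. Comparing volumes shows that the homothety is an isometry. Again by \eqref{initial}, the principal curvatures of the zero section in any unit normal direction are $\pm h$ for $g_h$ and $\pm\tilde h$ for $g_{\tilde h}$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{main1} and \ref{main2}]
By Lemma \ref{open}, $I$ contains an interval $(-\epsilon,\epsilon)$. For $|h|<\epsilon$ the invariant metrics $g_h$ are smooth, Ricci-flat and depend smoothly on $h$, by Proposition \ref{localmetric}. They are complete by \eqref{limits} and have the stated AC limit by Lemma \ref{AC}. Those with $0\le h<\epsilon$ are pairwise non-homothetic by Lemma \ref{homothety}.
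\end{proof}

\section{Holonomy}\label{hol}
In Case I the system \eqref{UV} is homogeneous, so the proof of Lemma \ref{barrier} applies to $(-U,-V)$ as well. Hence $U=V=0$ along $\gamma_0$. Then $z'=2z(1-z)$ and $u_1'=1-\frac z2$, which integrate to $z=\rho^2/(1+\rho^2)$ and
$$g_0=(1+\rho^2)^{-1/2}\left(\dd\rho^2+\rho^2Q_1\right)+(1+\rho^2)^{1/2}(Q_2+Q_3).$$
This is the metric with holonomy $G_2$ on $\bigwedge^2_-\mathbb{CP}^2$ found in \cite{BS,GPP}.

\begin{proposition}\label{holonomy}
For $h\in I$, the holonomy group of $g_h$ is $SO(n+1)$, except when $h=0$ in Case I.
\end{proposition}
\begin{proof}
Suppose that $(M,g_h)$ is a nontrivial Riemannian product. One factor is noncompact, so curvature decay forces the other to be flat. That factor is simply connected, hence Euclidean and noncompact, so the first factor is flat too. This contradicts Lemma \ref{AC}. By de Rham's theorem, $g_h$ is irreducible. It is not locally symmetric, because $|\Rm|$ is not constant. Since $n+1$ is odd, Berger's classification \cite[Chapter 10]{Besse} leaves only $SO(n+1)$ and, in Case I, $G_2$.

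Suppose that the holonomy is $G_2$, with parallel 3-form $\varphi$. The parallel 3-forms form a line, so the connected group $G$ preserves $\varphi$. On a principal orbit, $\omega=\iota_{\partial_t}\varphi$ is the fundamental form of an invariant almost Hermitian structure, and $*\varphi$ restricts to $\pm\frac12\omega\wedge\omega$. As the $\mathfrak p_j$ are inequivalent, $\omega=\sum_j\pm f_j^2\omega_j$, where $\omega_j$ is an area form of $Q_j$. Choose orientations so that $\kappa=\omega_2+\omega_3$ is the pull-back to $M$ of the K\"ahler form of $\mathbb{CP}^2$. The orbit bounds a disc bundle and $\kappa\wedge*\varphi$ is closed, so
$$0=\int_{G/K}\kappa\wedge*\varphi=\pm f_1^2\left(f_2^2\pm f_3^2\right)\mathrm{vol}(G/K,Q).$$
Hence $f_2\equiv f_3$, and $h=0$ by \eqref{initial}.
\end{proof}

\end{document}
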